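\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\rcr{\overline{\hbox{\rm cr}}}
\def\dd{{\cal D}}
\def\hal{\hfill$\blacksquare$}
\def\etahet{\eta_{\le k}^{\mathrm{het}}}
\def\etahom{\eta_{\le k}^{\mathrm{hom}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the crossings of $3$--decomposable drawings of $K_n$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Abrego, Fern\'andez--Merchant, Lea\~nos, and Salazar proved that a
$3$--decomposable rectilinear drawing of $K_n$ has at least
$\frac{2}{27}(15-\pi^2)\binom n4-O(n^3)$ crossings, by bounding from
below the number of $(\le k)$--sets of its vertex set. Their argument
depends on an extremal result about digraphs and on a long count of
the edges of the extremal digraph. We prove both bounds, at full
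strength, without either ingredient. We cut each of the three
clusters into blocks whose sizes are nearly in arithmetic progression,
and apply Lov\'asz's lemma to each cut.
\end{abstract}

\section{Introduction}

The nine points of Figure~\ref{fig:clusters} lie in three equal
clusters, one near each corner of a triangle. This is the typical shape
of the rectilinear drawings of $K_n$ with the fewest crossings known
(see~\cite{acfls}).

\begin{figure}[ht]
\centering
\begin{picture}(140,120)
\put(10,8){\circle*{3}}\put(22,17){\circle*{3}}\put(35,21){\circle*{3}}
\put(130,8){\circle*{3}}\put(116,14){\circle*{3}}\put(106,23){\circle*{3}}
\put(70,112){\circle*{3}}\put(72,97){\circle*{3}}\put(69,84){\circle*{3}}
\put(30,50){\line(1,-2){25}}\put(110,50){\line(-1,-2){25}}
\put(40,70){\line(1,0){60}}
\put(4,24){$A$}\put(128,24){$B$}\put(82,100){$C$}
\end{picture}
\caption{A $3$--decomposable set. Each cluster can be cut off by a line.}
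\label{fig:clusters}
\end{figure}

\'Abrego, Fern\'andez--Merchant, Lea\~nos, and Salazar~\cite{afls}
formalized this shape as follows.

\bigskip
\noindent{\bf Definition }
A set $S$ of $n$ points in general position in the plane is
$3$--{\em decomposable} if it has a partition into sets $A,B,C$ of size
$n/3$ whose orthogonal projections appear, one whole set after another,
\begin{description}
\item{(i)} in the order $A,B,C$ on some directed line;
\item{(ii)} in the order $B,A,C$ on a second directed line; and
\item{(iii)} in the order $B,C,A$ on a third.
\end{description}
A rectilinear drawing of $K_n$ is $3$--{\em decomposable} if its vertex
set is.

\subsection{The main result}

Every optimal rectilinear drawing of $K_n$ with $3\mid n$ is conjectured
to be $3$--decomposable~\cite{acfls}. Our purpose is to give a short
proof of the main theorem of~\cite{afls}. All implied constants in this
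paper are absolute.

\begin{theorem}\label{thm:main}
The number $\rcr(\dd)$ of crossings in any $3$--decomposable rectilinear
drawing $\dd$ of $K_n$ satisfies
$$
\rcr(\dd)\ \ge\ \frac{2}{27}\left(15-\pi^2\right)\binom n4-O(n^3).
$$
\end{theorem}

The constant is approximately $0.380029$. For arbitrary rectilinear
drawings, the best lower bound that we know of has constant
$277/729\approx0.37997$~\cite{central}, and there are $3$--decomposable
constructions with constant below $0.380488$~\cite{acfls}.

A $(\le k)$--{\em set} of $S$ is a nonempty set of at most $k$ of its
points that a line separates from the remaining ones. We write
$\chi_{\le k}(S)$ for the number of these sets. As in~\cite{afls},
Theorem~\ref{thm:main} comes from a bound on this number. For $j\ge1$ let
$$
w_j:=j(j+1),\qquad c_j:=\frac12-\frac1{3w_j}.
$$
For real $z$, let $\binom z2$ mean $z(z-1)/2$ if $z\ge2$, and $0$
otherwise. Define
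\begin{equation}\label{eq:Y}
Y(k,n):=3\binom{k+1}2+3\binom{k+1-n/3}2
+3\sum_{j\ge2}w_j\binom{k+1-c_jn}2 .
\end{equation}

\begin{theorem}\label{thm:ksets}
If $S$ is a $3$--decomposable set of $n$ points and $1\le k<n/2$, then
$$\chi_{\le k}(S)\ge Y(k,n).$$
\end{theorem}

This is the form of the bound given by \'Abrego, Cetina,
Fern\'andez--Merchant, Lea\~nos, and Salazar~\cite{acfls}. It implies the
form stated in~\cite{afls}, where the sum is truncated, $1/3$ is
subtracted, and $c_jn$ is misprinted as $3c_jn$.

In both papers the difficulty lies in the pairs of points that belong to
the same cluster. These pairs are encoded in a digraph with degree
constraints. An argument of Balogh and Salazar~\cite{bs} is invoked to
identify the extremal digraph, and a second result of theirs gives its
indegrees. The indegrees are summed over three ranges, and the total is
compared with $Y(k,n)$ in a long simplification, for which~\cite{acfls}
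suggests a computer algebra system. We know of no other proof.

Our contribution is the proof of Proposition~\ref{pro:hom}, which
replaces all of these steps by a union bound and the completion of a
square. Slicing a point set by parallel lines and counting at each line is
the classical method of Lov\'asz~\cite{lov} and of Erd\H{o}s, Lov\'asz,
Simmons, and Straus~\cite{elss} for halving lines and $k$--sets. What we
add is that slicing each cluster separately, into blocks of suitable
unequal sizes, yields exactly~(\ref{eq:Y}). The rest of the outline is
taken from~\cite{afls,acfls}: the integration, the division of pairs into
two types, and the count of pairs that join different clusters. We prove
those steps here as well.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:ksets}, and Section~\ref{sec:ksets} proves the latter.
Section~\ref{sec:remarks} contains two remarks.

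\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the identity of \'Abrego and Fern\'andez--Merchant~\cite{af} and
of Lov\'asz, Vesztergombi, Wagner, and Welzl~\cite{lvww}: every
rectilinear drawing $\dd$ of $K_n$, with vertex set $S$ in general
position, satisfies
\begin{equation}\label{eq:identity}
\rcr(\dd)=\sum_{1\le k\le(n-2)/2}(n-2k-1)\,\chi_{\le k}(S)+O(n^3).
\end{equation}

Write $x_+:=\max\{x,0\}$, and for $0\le x\le1/2$ let
$$
f(x):=\frac32\biggl(x^2+\Bigl(x-\frac13\Bigr)_+^2
+\sum_{j\ge2}w_j\,(x-c_j)_+^2\biggr).
$$
Since $\binom z2\ge\frac12(z-2)_+^2$, Theorem~\ref{thm:ksets} gives
$\chi_{\le k}(S)\ge n^2f\bigl(\frac{k-1}n\bigr)$. The function $f$ is
increasing, and it is bounded because the term of index $j$ is at most
$1/(9w_j)$. Hence $(1-2x)f(x)$ has bounded variation, and its Riemann
sums of step $1/n$ are within $O(1/n)$ of its integral.
So~(\ref{eq:identity}) yields
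$$
\rcr(\dd)\ge n^4\int_0^{1/2}(1-2x)f(x)\,dx-O(n^3).
$$
As $\int_c^{1/2}(1-2x)(x-c)^2\,dx=\frac16(\frac12-c)^4$, the integral
equals
$$
\frac14\biggl(\frac1{2^4}+\frac1{6^4}+\frac1{3^4}\sum_{j\ge2}\frac1{w_j^3}\biggr)
=\frac1{324}\biggl(5+\sum_{j\ge1}\frac1{w_j^3}\biggr).
$$
Squaring and cubing $\frac1{w_j}=\frac1j-\frac1{j+1}$, we get
$$
\frac1{w_j^2}=\frac1{j^2}+\frac1{(j+1)^2}-\frac2{w_j},
\qquad
\frac1{w_j^3}=\frac1{j^3}-\frac1{(j+1)^3}-\frac3{w_j^2}.
$$
Thus $\sum_{j\ge1}w_j^{-2}=\pi^2/3-3$ and $\sum_{j\ge1}w_j^{-3}=10-\pi^2$.
The integral is therefore $(15-\pi^2)/324$, and the theorem follows from
$n^4\ge24\binom n4$. \hal

\section{Proof of Theorem~\ref{thm:ksets}}\label{sec:ksets}

\subsection{Circular sequences: from Theorem~\ref{thm:ksets} to
Proposition~\ref{pro:main}}

A {\em circular sequence}~\cite{gp} on $n$ elements is a doubly infinite
sequence $\Pi=(\ldots,\pi_{-1},\pi_0,\pi_1,\ldots)$ of permutations, each
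obtained from the previous one by swapping two adjacent elements, such
that $\pi_{h+\binom n2}$ is the reverse of $\pi_h$ for all $h$. Any
$\binom n2+1$ consecutive permutations form a {\em halfperiod}. During a
halfperiod each pair of elements is swapped exactly once.

A swap of the elements in positions $i$ and $i+1$ takes place at
{\em gate} $i$. A pair is $(\le k)$--{\em critical} if it is swapped at a
gate $i$ with $\min\{i,n-i\}\le k$. This does not depend on the
halfperiod, since the successive swaps of a pair alternate between gates
$i$ and $n-i$. Let $\eta_{\le k}(\Pi)$ be the number of
$(\le k)$--critical pairs. Finally, a set $T$ of elements is
{\em separable} if it fills the first $|T|$ positions of some permutation
of $\Pi$.

\begin{proposition}\label{pro:main}
Let $\Pi$ be a circular sequence whose $n$ elements are partitioned into
three separable sets $A,B,C$ of size $n/3$. If $1\le k<n/2$, then
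$$\eta_{\le k}(\Pi)\ge Y(k,n).$$
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:ksets}.}
After a small perturbation, which preserves $3$--decomposability and the
$(\le k)$--sets, no two lines spanned by $S$ are parallel. The orders in
which $S$ projects onto a rotating directed line then form a circular
sequence $\Pi$, and it is standard that
$\chi_{\le k}(S)=\eta_{\le k}(\Pi)$ for $k<n/2$ (see~\cite{lvww}). The
set $A$ is separable by~(i), $B$ by~(ii), and $C$ by~(i) with the line
reversed. So Proposition~\ref{pro:main} applies. \hal

\subsection{Proof of Proposition~\ref{pro:main}}

Fix $\Pi$ and $k$, abbreviate ``$(\le k)$--critical'' to ``critical'',
and put
$$
v:=n/3,\qquad m:=n-2k-1\ge0 .
$$
The noncritical pairs are those swapped at one of the $m$ gates
$k+1,\ldots,n-k-1$. A pair is {\em homogeneous} if it is contained in one
of $A,B,C$, and {\em heterogeneous} otherwise. Let $\etahom(\Pi)$ and
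$\etahet(\Pi)$ count the critical pairs of the two types.

Both counts rest on the following form of Lov\'asz's
lemma~\cite{lov,elss}. Say that a pair {\em leaves} a set $T$ if exactly
one of its elements is in $T$.

\begin{lemma}\label{lem:cut}
Let $T$ be a separable set of size $t\le n/2$. Among the pairs that leave
$T$, exactly $2\sum_{i=1}^k\min\{i,t\}$ are critical, and at most $mt$
are noncritical.
\end{lemma}

\noindent{\em Proof.}
Take a halfperiod that starts with $T$ in the first $t$ positions, and so
ends with $T$ in the last $t$. When a pair that leaves $T$ is swapped, its
element in $T$ moves to the right. Hence the number of elements of $T$ in
the first $i$ positions drops by one at each such swap at gate $i$, and
changes at no other time. The number of such swaps at gate $i$ is
therefore
$$
\min\{i,t\}-(t-n+i)_+=\min\{i,\,n-i,\,t\}.
$$
Now sum over the $2k$ outer gates, and over the $m$ central ones. \hal

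\subsubsection{Calculating $\etahet(\Pi)$}

\begin{proposition}\label{pro:het}
$\displaystyle \etahet(\Pi)=3\binom{k+1}2-3\binom{k+1-n/3}2$.
\end{proposition}

\noindent{\em Proof.}
A heterogeneous pair leaves exactly two of $A,B,C$, and a homogeneous
pair leaves none. By Lemma~\ref{lem:cut},
$$
\etahet(\Pi)=3\sum_{i=1}^k\min\{i,v\}=3\sum_{i=1}^k i-3\sum_{i=1}^k(i-v)_+,
$$
which is the stated value. \hal

\subsubsection{Bounding $\etahom(\Pi)$}

\begin{proposition}\label{pro:hom}
$\displaystyle \etahom(\Pi)\ge3\sum_{j\ge1}w_j\binom{k+1-c_jn}2$.
\end{proposition}

\noindent{\em Proof.}
Let $N$ be the number of critical pairs contained in $A$, and let
$$
z_j:=k+1-c_jn=\frac v{w_j}-\frac m2+\frac12 .
$$
By symmetry, it suffices to show that $N\ge\sum_{j\ge1}w_j\binom{z_j}2$.
The $z_j$ decrease to a limit that is at most $1/2$. If $z_1<2$ there is
nothing to prove. Otherwise let $b\ge1$ be the last index with $z_b\ge2$,
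and put
$$
\sigma:=\frac{b(b+1)(b+2)}{12}=\frac14\sum_{j=1}^bw_j
=\sum_{r=0}^b\Bigl(r-\frac b2\Bigr)^2 .
$$
For $j\le b$ we have $2w_j\binom{z_j}2=v^2/w_j-mv+(m^2-1)w_j/4$. Summing
over $j$, we see that our goal is
\begin{equation}\label{eq:goal}
2N\ \ge\ v^2-\frac{v^2}{b+1}-bmv+(m^2-1)\sigma .
\end{equation}

\smallskip
\noindent{\em Cutting $A$ into blocks.}
Take a permutation of $\Pi$ that begins with $A$, and cut $A$ into
consecutive blocks
$$
\underbrace{X_b\mid X_{b-1}\mid\cdots\mid X_1\mid X_0}_{A}\quad B\cup C,
$$
whose sizes $x_r:=|X_r|$ will be chosen below. There are
$\frac12\bigl(v^2-\sum_r x_r^2\bigr)$ pairs with elements in two different
blocks. Each of them leaves at least one of the sets
$X_b\cup\cdots\cup X_r$ with $1\le r\le b$. These sets are separable, and
their sizes add up to $\sum_r rx_r$. By Lemma~\ref{lem:cut}, at most
$m\sum_r rx_r$ of these pairs are noncritical. Hence
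\begin{equation}\label{eq:blocks}
2N\ \ge\ v^2-\sum_{r=0}^b\bigl(x_r^2+2mrx_r\bigr)
\ =\ v^2-bmv+m^2\sigma-\sum_{r=0}^by_r^2,
\end{equation}
where we have completed the square with $y_r:=x_r+m(r-b/2)$.

\smallskip
\noindent{\em Choosing the sizes.}
First allot $m(b-r)$ elements to the block $X_r$. This uses $mw_b/2$
elements in all, which is less than $v$ because $z_b\ge2$. Then share the
remaining elements among the $b+1$ blocks as evenly as possible. The
numbers $y_r$ now lie in an interval of length $1$, so their variance is
at most $1/4$. Their mean is $v/(b+1)$. Therefore, as $b(b+2)\ge3$,
$$
\sum_{r=0}^by_r^2\ \le\ \frac{v^2}{b+1}+\frac{b+1}4\ \le\ \frac{v^2}{b+1}+\sigma .
$$
Substituting this into~(\ref{eq:blocks}) gives~(\ref{eq:goal}). \hal

\subsubsection{Proof of Proposition~\ref{pro:main}}

Since $w_1=2$ and $c_1=1/3$, the term $j=1$ contributes
$6\binom{k+1-n/3}2$ to the bound in Proposition~\ref{pro:hom}. Adding
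Propositions~\ref{pro:het} and~\ref{pro:hom} thus gives
$\eta_{\le k}(\Pi)\ge Y(k,n)$. \hal

\section{Concluding remarks}\label{sec:remarks}

The only property of $S$ that we used is that it splits into three equal
parts, each separated from the other two by a line. In particular,
condition~(iii) is not needed, as was already noted in~\cite{afls}.

It may also help to see where the digraph has gone. The degree constraint
of~\cite{afls,acfls} says that, in a permutation that begins with $A$,
each element of $A$ forms at most $m$ more noncritical pairs with later
elements of $A$ than with earlier ones. Adding this over the first $t$
elements gives the bound $mt$ of Lemma~\ref{lem:cut} for the pairs
inside $A$. The proof above shows that $b$ of these sums already imply
Theorem~\ref{thm:ksets}, so the extremal digraph never has to be found.

\end{document}
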